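\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem*{conj}{Conjecture}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Prob}{Prob}

\title[Odd order Chowla averages]{Odd order Chowla averages, uniformly in the coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the Liouville function $\lambda$ and even $k\ge2$, we show that
\[
\frac1{MN}\sum_{m=1}^M\sum_{n=1}^N\lambda(m)\lambda(m+a_1n)\cdots\lambda(m+a_kn)
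\ll\Bigl(\log\min\Bigl\{N,\frac M{a_k}\Bigr\}\Bigr)^{-c}.
\]
Here $c>0$ and the implied constant depend on $k$ alone, so the coefficients
$0<a_1<\dots<a_k$ may be as large as $o(M)$ while $N$ grows arbitrarily slowly.
If $a_kN\le M$, the bound also holds with absolute values around the sum over $m$.
Thus Chowla's conjecture of odd order holds for almost all dilates of any pattern,
uniformly in the pattern. The proof replaces entropy by an inequality of Elliott
type for products of arbitrary bounded functions of linear forms.
\end{abstract}

\maketitle

\section{Introduction}

Write $\lambda(n)=(-1)^{\Omega(n)}$ for the Liouville function. We extend every
multiplicative function $g$ to $\Z$ by $g(-n)=g(n)$ and $g(0)=0$. Distinct shifts
of $\lambda$ are expected to behave like independent random signs.

\begin{conj}[Chowla]
For any integers $0=a_0<a_1<\dots<a_k$,
\[
\sum_{m\le M}\lambda(m+a_0)\cdots\lambda(m+a_k)=o(M).
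\]
\end{conj}

The case $k=1$ was recently proved in \cite{O26}. For even $k$, that is, for an odd
number of factors, Tao and Ter\"av\"ainen proved the conjecture with logarithmic
averages \cite{TT18} and at almost all scales \cite{TT19}. It holds on average over
$k$ independent shifts by \cite{MRT15}. Averaging only over the dilates of one
pattern leads to
\[
D_k(M,N)=\frac1{MN}\sum_{m=1}^M\sum_{n=1}^N\prod_{j=0}^k\lambda(m+a_jn).
\]
For fixed coefficients, this tends to zero when $N\asymp M$ by
\cite{GT10,GT12,GTZ12}. When $N=M^\epsilon$ it tends to zero by
\cite[Corollary 1.11]{MRTTZ23}, even with absolute values around the sum over $m$.
The closest result to ours is due to Huo, Lian and Ouyang \cite{HLO26}. For even
$k$ and fixed coefficients, they prove that $D_k(M,N)\to0$ whenever
$\min\{M,N\}\to\infty$. Their argument passes to limiting measures and gives no
rate, and its entropy bound is proportional to $a_k+1$.

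We remove the dependence on the coefficients and save a power of the logarithm.

\begin{theorem}\label{T1}
For every even $k\ge2$ there is $c=c(k)>0$ with the following property. Let $M,N$
and $0=a_0<a_1<\dots<a_k$ be integers with $H=\min\{N,M/a_k\}\ge2$. Then
\[
|D_k(M,N)|\ll_k(\log H)^{-c}.
\]
\end{theorem}

Fixing the coefficients recovers the theorem of \cite{HLO26}. In general, $H$ is
comparable to the average number of times that $m+a_kn$ takes a value in its range.
So there is cancellation as soon as this number tends to infinity. No arithmetic
condition is placed on the $a_j$. By comparison, the results of \cite{KMT23} on
progressions to moduli $o(M)$, which correspond to $k=1$, exclude moduli with very
many small prime factors.

When the shifts $a_jn$ do not exceed $M$, cancellation between different values of
$n$ is not needed.

\begin{theorem}\label{T2}
Let $k\ge2$ be even, and let $0=a_0<a_1<\dots<a_k$, $N\ge2$ and $M\ge a_kN$ be
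integers. Then, for some $c=c(k)>0$,
\[
\frac1N\sum_{n=1}^N\Bigl|\frac1M\sum_{m=1}^M\prod_{j=0}^k\lambda(m+a_jn)\Bigr|
\ll_k(\log N)^{-c}.
\]
\end{theorem}

For odd order, this replaces $N=M^\epsilon$ in \cite[Corollary 1.11]{MRTTZ23} by
any $N\to\infty$, and allows the pattern to vary with $M$.

Theorem \ref{T1} is a case of a result for arbitrary forms and convex sets. Let
$L_0,\dots,L_k:\Z^2\to\Z$ be pairwise non-proportional linear forms, each with
coprime coefficients. We call a convex body $K\subset\R^2$ \emph{$H$-thick} if
\[
|K|\ge H\,|L_j(K)|\qquad(0\le j\le k),
\]
where $|K|$ is the area of $K$ and $|L_j(K)|$ is the length of the interval
$L_j(K)$.

\begin{theorem}\label{T3}
Let $k\ge1$ and $H\ge2$, and let $K$ be $H$-thick.
\begin{enumerate}
\item[(i)] If $k$ is even and $K\subset W(K-K)$ with $W\ge2$, then, for some
$c=c(k)>0$,
\[
\frac1{|K|}\Bigl|\sum_{z\in K\cap\Z^2}\prod_{j=0}^k\lambda(L_j(z))\Bigr|
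\ll_k\Bigl(\frac{\log W}{\log H}\Bigr)^{c}.
\]
\item[(ii)] If $0\in K$, $T\ge1$, and $g_0,\dots,g_k$ are multiplicative functions
bounded by $1$, then
\[
\frac1{|K|}\Bigl|\sum_{z\in K\cap\Z^2}\prod_{j=0}^kg_j(L_j(z))\Bigr|
\ll_k\frac1{\sqrt{1+\cM}}+\frac1T,
\]
where
\[
\cM=\min_{|\tau|\le T}\sum_{p\le H}\frac{|1-g_0(p)\cdots g_k(p)p^{i\tau}|^2}{p}.
\]
\end{enumerate}
\end{theorem}

Part (i) allows a rectangle to be moved away from the origin by $H^{o(1)}$ times
its side lengths. For the class of functions covered by the proof, its bound is
optimal apart from the value of $c$; see Remark \ref{sharp}. Part (ii) applies to
both parities of $k$.

We do not treat bounded $N$, and we do not prove Theorem \ref{T1} for odd $k$. The
only property of $\lambda$ that we use is $\lambda(pn)=-\lambda(n)$ for $p\le H$.
This cannot suffice for odd $k$: take $a_j=jq$ and replace $\lambda$ by a quadratic
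character to a large prime modulus $q$ that equals $-1$ at all $p\le H$.

Our notation is as follows. We put $[X]=\{1,\dots,\lfloor X\rfloor\}$, and $\E$
denotes an average over a finite set or an expectation. The letter $p$ always
denotes a prime. Implied constants may depend on $k$, but never on the forms.
Given functions $f_j:\Z\to\C$ bounded by $1$, we set
\begin{equation}\label{defF}
F=\prod_{j=0}^kf_j\circ L_j,\qquad
A(q)=\frac{q^2}{|K|}\sum_{z\in K\cap q\Z^2}F(z),\qquad
G_p=p^2\one_{p\Z^2}-1.
\end{equation}

The proof has four steps.

\medskip
\noindent\textbf{Step 1: Restriction to sublattices.}
For arbitrary $f_j$ we prove
\[
\sum_{p\le H^{c}}\frac{|A(p)-A(1)|^2}{p}\ll_k1.
\]
This takes the place of the entropy estimate in \cite{HLO26}. Its analogue in one
variable is Elliott's dual form of the Tur\'an--Kubilius inequality \cite{E79}. We
remove the $f_j$ one at a time by Cauchy--Schwarz, as in the generalized von
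Neumann inequality \cite{G01,GT10}. Since $G_p$ is very large on a sparse set, we
freeze a prime as soon as it occurs twice, and continue within residue classes
modulo that prime. The savings from disjoint sets of primes then multiply.

\medskip
\noindent\textbf{Step 2: The scale function.}
For $f_j=\lambda$ and even $k$ we have $A(q)=\lambda(q)\Phi(q)$, where $\Phi(u)$ is
the average of $F$ over $K/u$. As in \cite{HLO26}, $\Phi$ varies slowly with
$\log u$.

\medskip
\noindent\textbf{Step 3: Primes against semiprimes.}
A prime and a product of two primes of nearly the same size give nearly opposite
values of $A$. By Step 1, both values are usually close to $A(1)$. This comparison
comes from \cite{TT18}; see \cite{H86,R21} for related proofs of the prime number
theorem. We make it in $J$ disjoint ranges at once and obtain $A(1)\ll2^{-J}$.

\medskip
\noindent\textbf{Step 4: Completion.}
There is room for $J\asymp\log\log H$ ranges, which gives Theorem \ref{T1}. For
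Theorem \ref{T2} we treat the inner average as a function of the additional form
$n$, and use the Gowers uniformity of the primes.

\section{Preliminaries on convex sets and periodic weights}

\subsection{Lattice points in a thick convex body}
Let $v_j$ generate the kernel of $L_j$ in $\Z^2$. Note that $K/u$ is $(H/u)$-thick
whenever $K$ is $H$-thick.

\begin{lem}\label{geometry}
Let $k\ge1$ and $H\ge1$, and let $K$ be $H$-thick.
\begin{enumerate}
\item[(a)] A convex subset $K'$ of a translate of $4(K-K)$ contains
$|K'|+O(|K|/H)$ lattice points.
\item[(b)] There is a vector $v_{k+1}$ such that $v_0,v_{k+1}$ is a basis of $\Z^2$
and, for $0\le j\le k+1$, the set $K\cap\Z^2$ differs from its translate by $v_j$
in $O(|K|/H)$ points.
\item[(c)] If $p\le H$ and $0\le j\le k$, then $p\mid L_j(z)$ for $O(|K|/p)$ points
$z\in K\cap\Z^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $v$ be a primitive vector, $L$ a primitive form vanishing at $v$, and $\ell(v)$
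the largest $t$ with $tv\in K-K$. Choose unimodular coordinates in which
$v=(0,1)$. The length of a vertical chord of $K$ is a concave function on $L(K)$
with maximum $\ell(v)$, so
\begin{equation}\label{chord}
\tfrac12\ell(v)|L(K)|\le|K|\le\ell(v)|L(K)|.
\end{equation}
Hence $\ell(v_j)\ge H$. Since $|L_j(v_i)|\ge1$ for $i\ne j$, also $|L_j(K)|\ge H$.
By \eqref{chord}, both $\ell(v_j)$ and $|L_j(K)|$ lie in $[H,2|K|/H]$.

For (a), count along the $O(|K|/H)$ lattice lines parallel to $v_0$ that meet $K'$.
On each line, the number of points is the chord length up to $O(1)$. By concavity,
the sum of the chord lengths differs from $|K'|$ by $O(\ell(v_0))$.

For (b), we can complete $v_0$ to a basis by a vector
$v_{k+1}=sv_0+v_1/|L_0(v_1)|$ with $0\le s<1$. Convexity of $K-K$ gives
$\ell(v_{k+1})\ge H/2$. By \eqref{chord}, for each $j\le k+1$ only $O(|K|/H)$
lattice lines parallel to $v_j$ meet $K$. Each contributes at most two points.

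For (c), there are at most $2|L_j(K)|/p$ relevant lines parallel to $v_j$, each
with at most $2\ell(v_j)$ points. Now apply \eqref{chord}.
\end{proof}

\subsection{Local factors and weights}
Fix a dimension $D$ and sets of coordinates $S_1,\dots,S_t\subset[D]$. For a
periodic function on $\Z^D$, let $\E$ be its mean over a period, and let $\E_S$ be
its mean over the coordinates in $S$, the other coordinates being fixed.

A \emph{local factor at $p$ of size $\delta_p$} is a function
$\xi:(\Z/p\Z)^D\to\R$ such that
\begin{equation}\label{local}
\E\xi=0,\qquad\E|\xi|\le1,\qquad
\E\bigl[(\E_{S_j}|\xi|)^2\bigr]\le\delta_p\quad(1\le j\le t).
\end{equation}
Let $\cP$ be a finite nonempty set of primes. A \emph{weight on $\cP$ of order $s$
and size $\delta$} is a function
\[
\nu=\sum_{\substack{p_1,\dots,p_s\in\cP\\ \text{distinct}}}
\gamma(p_1,\dots,p_s)\,\xi_{1,p_1}\cdots\xi_{s,p_s}.
\]
Here the complex coefficients satisfy $|\gamma|\le1$, each $\xi_{u,p}$ is a local
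factor at $p$ of size $\delta_p$, and $\sum_{p\in\cP}\delta_p\le\delta$. A weight
of order $0$ is a constant of modulus at most $1$.

A \emph{box} is a product of intervals of integers. We use three elementary facts.
First, by the Chinese remainder theorem, the mean of a product of functions with
coprime periods is the product of their means. Second, the substitution
$z\mapsto z_0+dz$ preserves \eqref{local} if $p\nmid d$. Third, if all sides of a
box are at least $X\ge d$, then each residue class modulo $d$ occupies a proportion
\begin{equation}\label{classes}
d^{-D}\bigl(1+O_D(d/X)\bigr)
\end{equation}
of the box.

\section{A summable estimate for arbitrary coefficients}

This section uses no multiplicativity. The function $F$ is any product as in
\eqref{defF}, and $K$ is $H$-thick.

\begin{prop}\label{planar}
There are $C_0\ge1$ and $0<c_0\le1/20$, depending only on $k$, with the following
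property. Let $\cP_1,\dots,\cP_J$ be disjoint finite nonempty sets of primes with
$\prod_i\max\cP_i\le H^{c_0}$. Let $\pi_p\ge0$ satisfy
$\sum_{p\in\cP_i}p\pi_p^2\le\delta\le1/4$ for each $i$. Suppose that each $\nu_i$
has one of the forms
\[
\sum_{p\in\cP_i}\gamma(p)G_p,\qquad
\sum_{\substack{p,p'\in\cP_i\\p\ne p'}}\gamma(p,p')G_pG_{p'},
\]
where $|\gamma(p)|\le\pi_p$ and $|\gamma(p,p')|\le\pi_p\pi_{p'}$. Then
\[
\frac1{|K|}\Bigl|\sum_{z\in K\cap\Z^2}F(z)\nu_1(z)\cdots\nu_J(z)\Bigr|
\ll(C_0\sqrt\delta)^J+H^{-c_0}.
\]
\end{prop}

We first prove a version on boxes. Its hypotheses are preserved by the
Cauchy--Schwarz inequality.

\begin{lem}\label{box}
Given $D,t,s$, there are $C\ge1$ and $c>0$ with the following property. Let
$J\ge1$, and let $\nu_1,\dots,\nu_J$ be weights of orders $s_1,\dots,s_J\le s$ and
size $\delta\le1$ on disjoint sets $\cP_1,\dots,\cP_J$. Put
$\Pi=\prod_i\max\cP_i$, and let $B\subset\Z^D$ be a box with all sides at least
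$X\ge\Pi^C$. If $|F_j|\le1$ and $F_j$ does not depend on the coordinates in $S_j$,
then
\[
\Bigl|\E_B\prod_{j=1}^tF_j\prod_{i=1}^J\nu_i\Bigr|
\le\prod_{i=1}^J\bigl(C\delta^{s_i/2}\bigr)+X^{-c}.
\]
\end{lem}

\begin{proof}
We induct on $t$, for all $D$ and $s$ together. Since $\Pi\ge2$, taking $C$ large
also makes $X$ large.

Let $t=0$. If every $s_i$ is zero, the left side is at most $1$. Otherwise
$\prod_i\nu_i$ is a sum of at most $\Pi^s$ terms. Each has period at most $\Pi^s$,
mean zero, and mean absolute value at most $1$. By \eqref{classes}, the left side
is $O_D(\Pi^{2s}/X)$, which is at most $X^{-1/2}$.

Now let $t\ge1$, and call the left side $\Sigma$. Write points of $B$ as $(x,y)$,
where $y$ consists of the coordinates in $S_t$. Cauchy--Schwarz in $x$ gives
\begin{equation}\label{CS}
\Sigma^2\le\E_{x,y,y'}\prod_{j<t}F_j(x,y)\overline{F_j(x,y')}\;
\prod_{i=1}^J\nu_i(x,y)\overline{\nu_i(x,y')}.
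\end{equation}
This is an average over a box of dimension at most $2D$. For $j<t$, let $S_j'$
consist of the coordinates in $S_j$ and their copies in $y'$. The $j$th factor in
\eqref{CS} does not depend on these coordinates. If $\xi$ is a local factor, then
$\xi(x,y)$ and $\xi(x,y')$ are local factors of the same size for
$S_1',\dots,S_{t-1}'$.

Expand $\nu_i(x,y)\overline{\nu_i(x,y')}$ as a sum over pairs of tuples of primes.
Sort the pairs by their \emph{pattern}, which records which entries of the first
tuple equal which entries of the second. There are at most $C_s$ patterns, where
$C_s$ depends only on $s$. Fix a pattern with $r_i$ coincidences, and fix the
values of the $r_i$ common primes. The corresponding terms add up to $\Xi_i\nu_i'$,
where
\[
\Xi_i=\prod_{p\text{ common}}\xi_{u(p),p}(x,y)\,\xi_{u'(p),p}(x,y')
\]
and $\nu_i'$ is a weight of order $2s_i-2r_i$ and size $\delta$ that does not
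involve the common primes. For two local factors $\xi,\xi'$ at $p$, the last
condition in \eqref{local} gives
\[
\E|\xi(x,y)\xi'(x,y')|=\E\bigl[(\E_{S_t}|\xi|)(\E_{S_t}|\xi'|)\bigr]\le\delta_p.
\]

Make these choices for every $i$, and let $d\le\Pi^s$ be the product of all the
common primes. The function $\prod_i\Xi_i$ has period $d$ and mean absolute value
at most $\prod_{p\mid d}\delta_p$. Split the box into residue classes modulo $d$,
so that $\prod_i\Xi_i$ is constant on each class. A substitution $z\mapsto z_0+dz$
identifies each class with a box of sides at least $X^{1/2}$, and the $\nu_i'$
remain weights. Let $C',c'$ be the constants for $t-1$, orders at most $2s$, and
dimensions at most $2D$. By induction and \eqref{classes}, our choices contribute
at most
\[
2\prod_{p\mid d}\delta_p\cdot
\Bigl(\prod_{i=1}^JC'\delta^{s_i-r_i}+X^{-c'/2}\Bigr)
\]
to \eqref{CS}. For fixed patterns, the sum of $\prod_{p\mid d}\delta_p$ over the
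common primes is at most $\prod_i\delta^{r_i}$. Therefore
\[
\Sigma^2\le2\prod_{i=1}^J\bigl(C_sC'\delta^{s_i}\bigr)+2C_s^JX^{-c'/2}.
\]
Since $2^J\le\Pi\le X^{1/C}$, the last term is at most $X^{-c'/4}$ for large $C$.
Taking square roots completes the induction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{planar}]
Put $\nu=\prod_i\nu_i$. The trivial bound $|\nu_i|\le(\max\cP_i)^6$ gives
$|\nu|\le H^{6c_0}$. For $h=(h_0,\dots,h_{k+1})\in B=[H^{1/2}]^{k+2}$, write
$z_h=z+\sum_jh_jv_j$. By Lemma \ref{geometry}(b),
\[
\frac1{|K|}\sum_{z\in K\cap\Z^2}(F\nu)(z)
=\frac1{|K|}\sum_{z\in K\cap\Z^2}\E_{h\in B}(F\nu)(z_h)+O(H^{6c_0-1/2}).
\]
Fix $z$. For $0\le j\le k$, the function $f_j(L_j(z_h))$ does not depend on $h_j$.

We check that $\pi_pG_p(z_h)$ is a local factor for the coordinate sets $\{h_j\}$,
$0\le j\le k$. Since $v_0,v_{k+1}$ is a basis, $z_h$ is uniformly distributed in
$(\Z/p\Z)^2$ as $h$ runs over a period. Thus $G_p(z_h)$ has mean zero and mean
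absolute value at most $2$. Since $v_j$ and $L_j$ are primitive, $v_j$ spans the
kernel of $L_j$ modulo $p$. Hence
\[
\E_{h_j}|G_p(z_h)|\le p\,\one_{p\mid L_j(z_h)}+1,
\]
and the right side has mean square $p+3\le4p$. As $2\pi_p\le1$, we obtain a local
factor of size $4p\pi_p^2$. This holds even if the forms become proportional
modulo $p$.

Each $\nu_i(z_h)$ is therefore a weight of order $1$ or $2$ and size $4\delta$. For
small enough $c_0$, Lemma \ref{box} bounds the average over $h$ by
$(C_0\sqrt\delta)^J+H^{-c_0}$. By Lemma \ref{geometry}(a) there are $O(|K|)$ values
of $z$.
\end{proof}

\begin{cor}\label{elliott}
We have $\displaystyle\sum_{p\le H^{c_0}}\frac{|A(p)-A(1)|^2}{p}\ll1$.
\end{cor}

\begin{proof}
Call the sum $\sigma^2$, and assume $\sigma>0$. Apply Proposition \ref{planar} with
$J=1$, $\gamma(p)=\overline{(A(p)-A(1))}/(2p\sigma)$, $\pi_p=|\gamma(p)|$ and
$\delta=1/4$. Its left side is then $\sigma/2$.
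\end{proof}

\section{Continuity of the scale function}

For any function $F:\Z^2\to\C$ bounded by $1$ and any real $u\ge1$, define
\[
\Phi(u)=\frac{u^2}{|K|}\sum_{z\in(K/u)\cap\Z^2}F(z).
\]
If $k$ is even and $F=\prod_{j=0}^k\lambda\circ L_j$, then $F(qz)=\lambda(q)F(z)$,
and so
\begin{equation}\label{parity}
A(q)=\lambda(q)\Phi(q).
\end{equation}

\begin{lem}\label{lipschitz}
Let $K$ be $H$-thick, with $K\subset W(K-K)$ and $W\ge1$. For $1\le u\le u'\le H$,
\[
|\Phi(u)|\ll1,\qquad|\Phi(u)-\Phi(u')|\ll W\log\frac{u'}u+\frac uH.
\]
\end{lem}

\begin{proof}
The first bound is Lemma \ref{geometry}(a) for $K_1=K/u$. For the second, put
$\eta=\log(u'/u)$; we may assume $\eta W\le1$. Let $z_0$ be the centroid of $K_1$,
and put $K_0=K_1-z_0$. A planar convex body with centroid at the origin satisfies
$-K_0\subset2K_0$, so $K_1-K_1\subset3K_0$. Consequently
\[
K/u'=e^{-\eta}K_1\subset K_1+\eta W(K_1-K_1)\subset z_0+(1+3\eta W)K_0=:K_2.
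\]
Also $K_1\subset K_2\subset z_0+4(K_1-K_1)$. By Lemma \ref{geometry}(a), each of
$K/u'$, $K_1$ and $K_2$ contains $|K_1|(1+O(\eta W+u/H))$ lattice points. So the
sums of $F$ over $K/u'$ and $K_1$ differ by $O(|K_1|(\eta W+u/H))$. The two
normalizations differ by a factor $1+O(\eta)$.
\end{proof}

\section{Primes and semiprimes of equal size force cancellation}

\subsection{Matching in many ranges at once}\label{matching}
Fix a constant $R$, sufficiently large in terms of $k$. Given $0<\eta<1$ and
$P_1\ge\max\{R,\eta^{-4}\}$, put
\[
P_{i+1}=P_i^{R^3},\qquad\cP_i=\{p:P_i<p\le P_{i+1}\}.
\]
For each $i$ we make the following random choices.
\begin{itemize}
\item Choose an interval $I=(e^{\eta u},e^{\eta(u+1)}]\subset(P_i^{R^2},P_{i+1}]$,
with $u\in\Z$, with probability proportional to $1/u$.
\item Independently, choose a prime $p'\in(P_i,P_i^R]$ with probability
proportional to $1/p'$.
\item Choose $p$ uniformly among the primes in $I$, and $p''$ uniformly among the
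primes in $I/p'$.
\end{itemize}
All three primes lie in $\cP_i$, we have $p'<p''$, and both $p$ and $p'p''$ lie
in $I$.

\begin{prop}\label{match}
Let $F$ be as in \eqref{defF}, let $K$ be $H$-thick, and put
$\Psi(q)=\lambda(q)A(q)$. If $J\ge1$ and $P_{J+1}^2\le H^{c_0}$, then
\[
|A(1)|\ll2^{-J}+2^J\Delta,\qquad
\Delta=\max\Bigl|\E\bigl[\Psi(dp)-\Psi(dp'p'')\bigm|I\bigr]\Bigr|.
\]
The maximum is over $i\le J$, the intervals $I$ in the $i$th range, and positive
integers $d\le P_{J+1}^2$.
\end{prop}

\begin{proof}
By Huxley's theorem \cite{Hu72}, the interval $(y,e^\eta y]$ contains
$\asymp\eta y/\log y$ primes when $y$ is large and $\eta\ge y^{-1/4}$. The two
normalizing sums $\sum1/u$ and $\sum1/p'$ are $\asymp\log R$. Also
$\log p,\log p''\le2\eta u$. Hence, with absolute implied constants,
\[
\Prob(p=r)\ll\frac1{r\log R},\qquad
\Prob(p'=r',\,p''=r'')\ll\frac1{r'r''\log^2R}.
\]
As $\sum_{r\in\cP_i}1/r\ll\log R$, the first bound holds for $p'$ and $p''$ too.

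Let $q_i$ equal $p$ or $p'p''$, each with probability $1/2$, and take the $q_i$
independent. Define
\[
\nu_i=1-\E\bigl[q_i^2\one_{q_i\Z^2}\bigr]
=-\tfrac12\E\bigl[G_p+G_{p'}+G_{p''}\bigr]-\tfrac12\E\bigl[G_{p'}G_{p''}\bigr].
\]
The two terms on the right have the forms allowed in Proposition \ref{planar}, with
$\pi_r$ an absolute constant times $1/(r\log R)$. We may thus take
$\delta\ll1/\log R$, and for large $R$ we have $C_0\sqrt\delta\le1/4$. Moreover
$\prod_{i\le J}P_{i+1}\le P_{J+1}^2\le H^{c_0}$. Expanding $\prod_i\nu_i$ into
$2^J$ terms, we find
\[
\frac1{|K|}\sum_{z\in K\cap\Z^2}F(z)\prod_{i=1}^J\nu_i(z)
\ll2^J\bigl(4^{-J}+H^{-c_0}\bigr)\ll2^{-J}.
\]
Since the $q_i$ are pairwise coprime, the left side equals
\[
\sum_{E\subset[J]}(-1)^{|E|}\,\E\,A\Bigl(\prod_{i\in E}q_i\Bigr).
\]
The empty set contributes $A(1)$. For nonempty $E$, pick $i\in E$. Condition on the
$i$th interval $I$ and on the product $d$ of the other $q_j$, $j\in E$. The
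conditional expectation is
\[
\tfrac12\lambda(d)\,\E\bigl[\Psi(dp'p'')-\Psi(dp)\bigm|I\bigr],
\]
which has modulus at most $\Delta$.
\end{proof}

\subsection{A correlation does not distinguish the two choices}
This subsection is needed only for Theorem \ref{T2}. Assume $a_kN\le M$, with $N$
large, and put
\[
b(n)=\E_{m\in[M]}\prod_{j=0}^k\lambda(m+a_jn).
\]
Let $\Lambda$ be the von Mangoldt function. For $w\ge2$, put $V=\prod_{p<w}p$ and
$\Lambda_w(n)=\frac V{\varphi(V)}\one_{(n,V)=1}$. We quote the estimate
\begin{equation}\label{gowers}
\|\Lambda-\Lambda_w\|_{U^{k+1}[Q]}\ll w^{-c_1}\qquad(2\le w\le\log Q),
\end{equation}
where $0<c_1=c_1(k)\le1$ and $U^{k+1}[Q]$ is the normalized Gowers norm. It
combines two results. Put $z=\exp((\log Q)^{1/10})$. Leng \cite{L23}, using the
inverse theorem of \cite{LSS24}, proved that $\|\Lambda-\Lambda_z\|_{U^{k+1}[Q]}$
is smaller than any fixed negative power of $\log Q$. Tao and Ter\"av\"ainen
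\cite[Proposition 1.2]{TT21} proved that
$\|\Lambda_z-\Lambda_w\|_{U^{k+1}[Q]}\ll(\log Q)^{-c}+w^{-c}$ for $2\le w\le z$.

We apply the construction of Section \ref{matching} with
\begin{equation}\label{parameters}
w=(\log N)^{1/4},\qquad\eta=w^{-c_1/2},\qquad P_1=\exp\bigl((\log N)^{1/2}\bigr).
\end{equation}

\begin{lem}\label{compare}
Let $I=(e^{-\eta}Q,Q]$ be an interval in the $i$th range, and let $d$ be an integer
with $0\le d\le N/Q$. Then
\[
\E\bigl[b(dp)-b(dp'p'')\bigm|I\bigr]\ll\eta.
\]
\end{lem}

\begin{proof}
The case $d=0$ is trivial, so let $d\ge1$.

\medskip
\noindent\textbf{Step 1: Control by a Gowers norm.}
We use an argument from \cite{FHK07}. If $d'Q'\le N$ and $\theta$ is supported on
$[Q']$, we claim that
\begin{equation}\label{GvN}
\sum_q\theta(q)b(d'q)\ll Q'\|\theta\|_{U^{k+1}[Q']}.
\end{equation}
Expand $b$, absorb $\one_{[M]}(m)$ into the factor $\lambda(m)$, and substitute
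\[
q=h_0+\dots+h_k,\qquad m=x-d'\sum_{j=1}^ka_jh_j.
\]
We average over $h_1,\dots,h_k\in[Q']$ and sum over $x$ and $h_0$. Nonzero terms
have $|h_0|\le kQ'$ and, since $d'a_kQ'\le M$, also $x\in[(k+1)M]$. For fixed $x$,
the number $m+a_jd'q$ does not depend on $h_j$. So $k+1$ applications of
Cauchy--Schwarz bound the average over $h$ by the box norm of
$\theta(h_0+\dots+h_k)$, which is $O(\|\theta\|_{U^{k+1}[Q']})$. This proves
\eqref{GvN}.

\medskip
\noindent\textbf{Step 2: Replacing the large prime.}
Let $I'=(e^{-\eta}Q',Q']$, with $Q'\ge P_1$ and $d'Q'\le N$. Apply \eqref{gowers}
and \eqref{GvN} at both endpoints of $I'$, and note that $w^{-c_1}/\eta=\eta$.
Together with the prime number theorem with its classical error term, this gives
\[
\E_{p\in I'}b(d'p)=\frac1{|I'|}\sum_{q\in I'}\Lambda_w(q)b(d'q)+O(\eta),
\]
where $|I'|$ is the length of $I'$. Take $(d',I')=(d,I)$, and then
$(d',I')=(dp',I/p')$. Since $p'>w$, we have $\Lambda_w(p'q)=\Lambda_w(q)$. It
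remains to prove that
\begin{equation}\label{remainder}
\frac1{|I|}\sum_{q\in I}\nu(q)\Lambda_w(q)b(dq)\ll\eta,
\qquad\nu(q)=\E_{p'}\bigl[p'\one_{p'\mid q}-1\bigr].
\end{equation}

\medskip
\noindent\textbf{Step 3: Removing the small prime.}
Expand $b$, and average over the translations
\[
(m,q)\longmapsto\Bigl(m-dV\sum_{j=0}^ka_jh_j,\ q+V\sum_{j=0}^kh_j\Bigr),
\qquad h\in[Q^{1/2}]^{k+1}.
\]
These leave $\Lambda_w(q)$ unchanged. They move $m$ by $O(MVQ^{-1/2})$ and $q$ by
$O(VQ^{1/2})$. We have $V\le4^w=Q^{o(1)}$, $\Lambda_w\ll w$ and
$|\nu|\le P_i^R\le Q^{1/R}$. So the error is $O(Q^{-1/4})$.

Now fix $m$ and $q$. The $j$th Liouville factor does not depend on $h_j$. Let
$\pi_r=\Prob(p'=r)$. Since $r\nmid V$, the function
\[
\xi_r(h)=\tfrac12\pi_r\bigl(r\one_{r\mid q+V(h_0+\dots+h_k)}-1\bigr)
\]
has mean zero and satisfies $\E_{h_j}|\xi_r|\le\pi_r$ for each $j$. Thus
$\frac12\nu(q+V\sum_jh_j)$ is a weight of order $1$ and size
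$\sum_r\pi_r^2\ll1/P_i$. Its primes are at most $P_i^R$, whereas
$Q^{1/2}\ge P_i^{R^2/2}$, so Lemma \ref{box} applies for large $R$. The left side
of \eqref{remainder} is therefore $O(wP_1^{-c})$ for some $c>0$, and this is
$O(\eta)$.
\end{proof}

\section{Completion}

\begin{proof}[Proof of Theorem \ref{T3}\textup{(i)}]
We may assume that $\log H/\log W$ exceeds a large constant depending on $k$. In
Section \ref{matching}, take
\[
\eta=(W\log H)^{-2},\qquad P_1=\eta^{-4},
\]
and let $J$ be maximal subject to $P_{J+1}^2\le H^{c_0}$. Since
$\log P_{J+1}=R^{3J}\log P_1$, we have $J\ge1$ and $2^J\le\log H$. Maximality gives
\[
R^{-3J}\ll\frac{\log W+\log\log H}{\log H}
\ll\Bigl(\frac{\log W}{\log H}\Bigr)^{1/2}.
\]
By \eqref{parity}, the function $\Psi$ in Proposition \ref{match} equals $\Phi$.
The numbers $dp$ and $dp'p''$ are at most $H^{1/2}$, and their ratio lies in
$[e^{-\eta},e^\eta]$. Lemma \ref{lipschitz} gives $\Delta\ll\eta W+H^{-1/2}$. Hence
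\[
|A(1)|\ll2^{-J}+\frac1{\log H}\ll\Bigl(\frac{\log W}{\log H}\Bigr)^{c},
\qquad c=\frac{\log2}{6\log R}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We may assume $H\ge4$. Take $K=[0,M]\times[0,N]$ and $L_j(m,n)=m+a_jn$. Then
\[
\frac{|K|}{|L_j(K)|}=\frac{MN}{M+a_jN}\ge\frac H2,
\]
and $K\subset2(K-K)$. Apply Theorem \ref{T3}(i). The points with $mn=0$ contribute
$O(1/H)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We may assume that $N$ is large. Keep the same $K$, and add the form
$L_{k+1}(m,n)=n$. Then $K$ is $(N/2)$-thick for these $k+2$ forms, and we take
$c_0$ and $R$ to be the constants for this system. Put
\[
F_0(m,n)=\prod_{j=0}^k\lambda(m+a_jn),\qquad F(m,n)=b(n)F_0(m,n).
\]
Then $A(1)=\E_{n\in[N]}b(n)^2+O(1/N)$. Since $k$ is even,
\[
\Psi(q)=\lambda(q)A(q)=\frac{q^2}{MN}\sum_{(m,n)\in K/q}b(qn)F_0(m,n).
\]
Use the parameters \eqref{parameters} and $J=\lfloor c_2\log\log N\rfloor$. Here
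$c_2=c_2(k)>0$ is so small that $P_{J+1}^2\le(N/2)^{c_0}$ and $4^J\le1/\eta$.

Let $I=(e^{-\eta}Q,Q]$ and $d$ be as in the definition of $\Delta$. For $q\in I$,
Lemma \ref{lipschitz}, applied to the function $b(dqn)F_0(m,n)$, gives
\[
\Psi(dq)=\frac{(dQ)^2}{MN}\sum_{(m,n)\in K/(dQ)}b(dqn)F_0(m,n)+O(\eta).
\]
Every $n$ in this sum satisfies $0\le dn\le N/Q$. Lemma \ref{compare}, with $dn$ in
place of $d$, now yields $\Delta\ll\eta$. By Proposition \ref{match},
\[
\E_{n\in[N]}b(n)^2\ll2^{-J}\ll(\log N)^{-c_2\log2}.
\]
The theorem follows by Cauchy--Schwarz.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}\textup{(ii)}]
Note that $\cM\le4\log\log H+O(1)$. We may assume that $\cM$, and hence $H$, is
large. Put $F=\prod_jg_j\circ L_j$, $g=\prod_jg_j$, $f(t)=\Phi(e^t)$ and
$y=H^{c_0/2}$. Since $0\in K$, Lemma \ref{lipschitz} gives
\begin{equation}\label{flip}
|f(t)|\ll1,\qquad|f(t)-f(t')|\ll|t-t'|+H^{-1/2}
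\end{equation}
for $t,t'\in[0,\frac12\log H]$. We have $F(pz)=g(p)F(z)$ unless $p$ divides some
$L_j(z)$. For $p\le y$, these points contribute $O(1/p)$ to the average over
$K/(pe^t)$, by Lemma \ref{geometry}(c). Corollary \ref{elliott}, applied to
$K/e^t$, therefore gives
\begin{equation}\label{fell}
\sum_{p\le y}\frac{|g(p)f(t+\log p)-f(t)|^2}{p}\ll1
\qquad(0\le t\le\tfrac12\log H).
\end{equation}

Put $n=\lfloor\cM/10\rfloor$, and let $X=2^{-i}\log y$ with $0\le i<n$. Then
$X\ge(\log H)^{1/2}$. The primes in $(e^{X/4},H]$ contribute at most
$4n\log2+O(1)$ to the sum defining $\cM$, so
\begin{equation}\label{distance}
\sum_{p\le e^{X/4}}\frac{|1-g(p)p^{i\tau}|^2}{p}\ge\frac\cM2\qquad(|\tau|\le T).
\end{equation}
Fix a Lipschitz function $\psi:\R\to[0,1]$, supported on $[1/4,2]$ and equal to $1$
on $[1/2,1]$. Set $f_X(t)=\psi(t/X)f(t)$. Integrate \eqref{fell} over $[0,2X]$ and
use $\sum_{p\le e^X}(\log p)^2/p\ll X^2$. This gives
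\[
\sum_{p\le e^{X/4}}\frac1p\|g(p)f_X(\cdot+\log p)-f_X\|_{L^2(\R)}^2\ll X.
\]
By Plancherel's theorem and \eqref{distance},
$\int_{|\tau|\le T}|\widehat{f_X}(\tau)|^2d\tau\ll X/\cM$. By \eqref{flip},
\[
\|f_X(\cdot+h)-f_X\|_{L^2(\R)}^2\ll X(T^{-2}+H^{-1})\qquad(0\le h\le2/T).
\]
Averaging over $h$ gives the same bound for
$\int_{|\tau|>T}|\widehat{f_X}(\tau)|^2d\tau$. Thus
\[
\frac1X\int_{X/2}^X|f(t)|^2dt\ll\frac1\cM+\frac1{T^2}.
\]
Divide $(X/2,X]$ into intervals of length $\asymp1/X$. The primes with $\log p$ in
one such interval have reciprocal sum $O(X^{-2})$. By \eqref{flip} and
$X^{-2}\ll1/\cM$, we obtain
\[
\sum_{e^{X/2}<p\le e^X}\frac{|f(\log p)|^2}{p}\ll\frac1\cM+\frac1{T^2}.
\]
These $n$ ranges of primes are disjoint, and each has reciprocal sum $\asymp1$. So
\eqref{fell} at $t=0$ gives
\[
n|f(0)|^2\ll1+n\Bigl(\frac1\cM+\frac1{T^2}\Bigr),
\]
which is the required estimate.
\end{proof}

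\begin{rem}\label{sharp}
The proof of Theorem \ref{T3}(i) applies to every product $F$ as in \eqref{defF}
that satisfies $F(pz)=-F(z)$ for all $p\le H$. In this class the average can be
$\gg\log W/\log H$.

Indeed, let $H$ be large and $2\le W\le H^{1/4}$. Take
$K=[(W-1)H,WH]\times[0,H]$, $L_0=m$ and $L_1=n$. Then $K$ is $H$-thick and
$K\subset W(K-K)$. Let $F(m,n)=f_0(m)$, where $f_0$ is completely multiplicative,
takes the values $\pm1$, and equals $-1$ at all $p\le H$. By \cite{Hu72}, the
number of integers $m=dp$ in $[(W-1)H,WH]$ with $p>H$ is
\[
\gg\sum_{d\le W-1}\frac{H}{d\log H}\gg H\frac{\log W}{\log H}.
\]
Each such $m$ has exactly one prime factor above $H$, and this prime divides no
other integer in the interval. The values $f_0(p)$, $p>H$, can therefore be chosen
to give all these terms the same sign, and we may take this sign to agree with that
of the sum of the other terms.
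\end{rem}

\end{document}
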